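\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\aRR}{\alpha_{\mathrm{RR}}}
\newcommand{\aRB}{\alpha_{\mathrm{RB}}}

\begin{document}

\title{The Golden Ratio and the Fairness of\\ Pure Nash Equilibria of Round-Robin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for additive valuations, the allocation at any pure Nash equilibrium of Round-Robin, or of any other fixed recursively balanced picking sequence, is $1/\varphi$-EF1, where $\varphi$ is the golden ratio. We also construct Round-Robin equilibria that rule out every factor above $(3+\sqrt2)/7$. The sharp factor, previously known to lie in $[1/2,2/3]$, therefore lies in $[0.618,0.631]$. For $\beta$-approximate equilibria, we determine the sharp factor exactly for every $\beta\le(15+\sqrt5)/20\approx0.862$. The resulting formula equals $1/\varphi$ at $\beta=1$, but we show that it is not sharp there: exact equilibria satisfy a strictly stronger guarantee.
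\end{abstract}

\section{Introduction}

Round-Robin divides indivisible goods by letting the agents pick one good at a time in a cyclic order. If the agents have additive valuations and report them truthfully, the outcome is envy-free up to one good (EF1)~\cite{CKMPSW19}. The mechanism can be manipulated, but it always has a pure Nash equilibrium~\cite{AGW17,ABFLLR24}. This raises the question of how fair its equilibria are with respect to the true valuations.

Amanatidis et al.~\cite{ABFLLR24} initiated the study of this question and claimed that all equilibria are EF1. Recently, Amanatidis, Aziz, Birmpas, Fusco, Leonardi, and Reiffenh\"auser~\cite{AABFLR26} refuted the claim and showed that no factor above $2/3$ holds at all equilibria. They also proved that equilibria are $1/2$-EF1 and proportional up to one good for every fixed recursively balanced picking sequence, and that $\beta$-approximate equilibria are $\beta/2$-EF1. For Round-Robin, the factor $\beta/2$ goes back to~\cite{ABLLR25}, where it is proved for subadditive cancelable valuations and complemented by examples limiting its improvement. The main problem left open in~\cite{AABFLR26} is to locate the sharp factor in $[1/2,2/3]$. We show that it is neither endpoint, and confine it to an interval of length less than $0.013$.

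These results concern the game in which rankings are submitted once. For the extensive-form game, which behaves differently, see Goldberg, Hollender, and Tyrovolas~\cite{GHT26}.

\subsection{Our contributions}

Let $\varphi=(1+\sqrt5)/2$. We first show that every pure Nash equilibrium of every fixed recursively balanced sequence is $1/\varphi$-EF1 (Theorem~\ref{thm:guarantees}). In the deviation used in~\cite{AABFLR26}, an envious agent abandons her bundle and pursues the one she envies. In ours, she decides at each turn whether to keep her equilibrium pick or to take the best remaining good of the two bundles. The same argument gives a factor $f(\beta)$ for $\beta$-approximate equilibria, which exceeds $\beta/2$ whenever $\beta>1/2$.

Next, we prove that the sharp factor for exact equilibria is strictly larger than $1/\varphi$ (Theorem~\ref{thm:strict}). The proof couples two randomized deviations. The numerical gain is negligible; the purpose of the result is to exclude the golden ratio as the answer.

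Finally, we give Round-Robin equilibria whose EF1 factor tends to $(3+\sqrt2)/7\approx0.6306$ (Theorem~\ref{thm:upper}). With other parameters, the same construction shows that $f(\beta)$ is optimal for all $\beta\le(15+\sqrt5)/20$ (Theorem~\ref{thm:tight}). We do not determine the sharp factor for larger $\beta$, including $\beta=1$.

\section{Setting}\label{sec:setting}

We use the model of~\cite{AABFLR26}. There is a set $N=\{1,\dots,n\}$ of agents and a finite set $M$ of goods. Each agent $i$ has a nonnegative additive valuation $v_i$. An \emph{allocation} $A=(A_1,\dots,A_n)$ partitions $M$ among the agents.

\begin{definition}[$\alpha$-EF1]
An allocation $A$ is \emph{$\alpha$-EF1} if, whenever $i,j\in N$ and $A_j\ne\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge\alpha\,v_i(A_j\setminus\{g\})$.
\end{definition}

\paragraph{Sequential mechanisms.}
Every agent $i$ submits a strict ranking $\widehat\succ_i$ of $M$. A picking sequence that does not depend on the reports assigns each of $|M|$ turns to an agent, who then receives her highest-ranked available good. The sequence is \emph{recursively balanced} if it splits into rounds in which every agent picks exactly once, except that some agents may be missing from the last round. In Round-Robin, the order in every round is $1,\dots,n$.

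\begin{definition}[Approximate equilibrium]
Let $\beta\in(0,1]$. A report profile with allocation $A$ is a \emph{$\beta$-approximate pure Nash equilibrium} if $v_i(A_i)\ge\beta v_i(D_i)$ for every agent $i$ and every allocation $D$ that she can induce by changing only her own report. For $\beta=1$, it is a \emph{pure Nash equilibrium}.
\end{definition}

Let $\aRR(\beta)$ be the largest $\alpha$ such that all $\beta$-approximate pure Nash equilibria of all Round-Robin instances induce $\alpha$-EF1 allocations. Define $\aRB(\beta)$ in the same way for all recursively balanced sequences, so that $\aRB(\beta)\le\aRR(\beta)$.

We often describe a deviation by a rule that selects an available good at each turn of the deviating agent. As the other reports are fixed, any such rule is implemented by the ranking that begins with the selected goods, in the order of selection. Throughout, $z_+=\max\{z,0\}$ and $\rho=1/\varphi$. Note that $\rho^2+\rho=1$.

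\section{Equilibrium guarantees for recursively balanced sequences}\label{sec:guarantees}

Let $\beta_0=1/(1+\rho^2)\approx0.724$, and define
\[
f(\beta)=\begin{cases}
\beta/2,&0<\beta\le1/2,\\[2pt]
\big(1+\sqrt{1/\beta-1}\,\big)^{-2},&1/2\le\beta\le\beta_0,\\[2pt]
\beta/(\varphi^2-\beta),&\beta_0\le\beta\le1.
\end{cases}
\]

\begin{theorem}\label{thm:guarantees}
Fix nonnegative additive valuations and a recursively balanced picking sequence. The allocation at any $\beta$-approximate pure Nash equilibrium is $f(\beta)$-EF1. In particular, the allocation at any pure Nash equilibrium is $1/\varphi$-EF1.
\end{theorem}

In this section and the next, we fix a report profile with allocation $A$ and two agents $i\ne j$ with $A_j\neq\emptyset$. Let $G$ be $A_j$ without the first good that $j$ picks, and let $X=A_i\cup G$. We may assume that $G\neq\emptyset$. We write $v=v_i$, denote the picks of agent $i$ by $a_1,\dots,a_k$ in order, and put $w_t=v(a_t)$.

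\begin{proposition}\label{prop:threshold}
For every $\tau\in[1/2,\rho]$, agent $i$ has a deviation whose allocation $D$ satisfies
\[
v(D_i)\ge(1-\tau)\,v(G)+(2-1/\tau)\,v(A_i).
\]
\end{proposition}

Following~\cite{AABFLR26}, we run the original and the deviating execution side by side. A good is \emph{live} while it is available in both, and it \emph{dies} at the first turn at which either execution allocates it. We use the following observation from~\cite{AABFLR26}:
\begin{equation}\label{eq:onedies}
\text{at a turn of an agent other than $i$, at most one good dies.}
\end{equation}
Indeed, that agent uses the same ranking in both executions, so if both of her picks are live, they coincide.

Call a deviation \emph{focused} if agent $i$ takes a live good of $X$ whenever one exists. Let $y_1,y_2,\dots$ be the goods of $X$ that die at turns of other agents, in the order in which they die. The next lemma says that these goods accumulate no faster than the turns of agent $i$, regardless of the number of agents.

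\begin{lemma}\label{lem:count}
Under a focused deviation, if $y_s$ exists, then $s\le k$ and $y_s$ dies after the $s$th turn of agent $i$.
\end{lemma}

\begin{proof}
Consider the turns up to and including the one at which $y_s$ dies. Suppose that $p$ of them belong to agents other than $i$, and that at $p'$ of these the original pick lies in $G$. The original picks at the other $p-p'$ turns lie outside $X$ and are dead. None of them died at a turn of $i$: since $y_s$ was still live, both of her picks were in $X$. Together with $y_1,\dots,y_s$, this gives $p-p'+s$ goods that died at turns of other agents. By~\eqref{eq:onedies}, $p'\ge s$. Thus $j$ has had at least $s+1$ turns, and round $s$ is complete.
\end{proof}

For a focused deviation and $1\le t\le k$, let $d_t$ be the $t$th deviating pick of agent $i$. The \emph{level} $\mu_t$ is the largest value of a live good of $X$ just before this pick, or zero if there is no such good. The levels are nonincreasing. Let $X_t$ consist of the goods of $X$ that die at the $t$th turn of $i$, together with $y_t$ if it exists. Lemma~\ref{lem:count} gives the following properties.
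\begin{itemize}
\item The sets $X_1,\dots,X_k$ partition $X$, and $X_t\subseteq\{a_t,d_t,y_t\}$.
\item Every good of $X_t$ is live just before the $t$th turn of $i$, and so is worth at most $\mu_t$.
\item For every $t$, we have $a_t\in X_s$ for some $s\le t$.
\end{itemize}

Agent $i$ \emph{keeps} at her $t$th turn if she takes $a_t$, and \emph{switches} if she instead takes a most valuable live good of $X$. Under the \emph{$\tau$-rule}, she keeps if $a_t$ is live and $w_t\ge\tau\mu_t$, and switches otherwise. If no good of $X$ is live, she picks arbitrarily. This choice between an urgent item and a heaviest one, with a golden-ratio threshold, is familiar from packet scheduling with deadlines~\cite{KLMPSS04,VCJS19}.

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
Let agent $i$ follow the $\tau$-rule, which is focused. Put $p=1-\tau$ and $r=2-1/\tau$. Since $\tau\ge1/2$ and $\tau^2+\tau\le1$, we have $0\le r\le p$. Assign a charge of $p\,v(g)$ to each $g\in G$ and a charge of $r\,v(g)$ to each $g\in A_i$. It suffices to show that the total charge of each nonempty $X_t$ is at most $v(d_t)$.

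If she keeps, then $X_t\subseteq\{a_t,y_t\}$ and $\mu_t\le w_t/\tau$. The charge is at most
\[
rw_t+p\mu_t\le(r+p/\tau)\,w_t=w_t=v(d_t).
\]
If she switches, then either $a_t\notin X_t$ or $w_t<\tau\mu_t$. The charge is at most
\[
(r\tau+2p)\,\mu_t=\mu_t=v(d_t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:guarantees}]
Apply Proposition~\ref{prop:threshold} with $\tau=1/(1+s)$, where $s\in[\rho,1]$. As $v(D_i)\le v(A_i)/\beta$, we obtain
\[
v(A_i)\ge\frac{s}{(1+s)(1/\beta-1+s)}\,v(G).
\]
In the three ranges of the definition of $f$, take $s=1$, $s=\sqrt{1/\beta-1}$, and $s=\rho$, respectively. In each case the coefficient equals $f(\beta)$.
\end{proof}

\section{The golden ratio is not the sharp factor}\label{sec:strict}

Section~\ref{sec:upper} shows that $\beta/(\varphi^2-\beta)$ is optimal on a whole interval of values of $\beta$. One might expect it to remain optimal at $\beta=1$. This is false.

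\begin{theorem}\label{thm:strict}
Fix nonnegative additive valuations and a recursively balanced picking sequence. The allocation at any pure Nash equilibrium is $(1/\varphi+10^{-17})$-EF1.
\end{theorem}

We make no attempt to optimize the constants. The idea is that the analysis of the $\rho$-rule is tight only if $w_t\approx\rho\mu_t$ at almost all turns that matter. At an exact equilibrium, the values $w_t$ cannot become small while valuable goods of $G$ remain in the original execution, and this forces the level to drop abruptly. Two deviations that switch at different rates reach such a drop at different times, so the analysis cannot be tight for both.

We begin with the lower bound on the values $w_t$. The first part of its proof adapts \cite[Lemma~1]{AABFLR26}.

\begin{lemma}\label{lem:exchange}
Suppose that agent $i$ best responds. Let $J\subseteq\{1,\dots,\theta\}$ have size $2x+1$, where $\theta\le k$, and let $Y\subseteq G$ consist of $x$ goods originally allocated after round $\theta$. Then $v(Y)\le\sum_{t\in J}w_t$.
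\end{lemma}

\begin{proof}
Let agent $i$ list the goods $a_t$ with $t\le\theta$ and $t\notin J$ in order, then the goods of $Y$, and then $a_{\theta+1},\dots,a_k$. We show by induction on the turns that, until this list is exhausted, she receives its $r$th good at her $r$th turn. The best-response condition then gives the claim. Observe that if another agent finds one of her original picks available, she takes a good that she ranks at least as high, and hence one originally allocated no later than that pick.

During rounds $1,\dots,\theta$, every other agent takes a good originally allocated at or before the current turn. Indeed, her current original pick is not on the list and, by induction, has not been taken by anyone else. For $r\le\theta$, the $r$th listed good is originally allocated at or after the $r$th turn of $i$. It is therefore available when she needs it.

Now consider a turn of an agent $\ell\ne i$ in a round $r>\theta$, preceded by $p$ turns of agents other than $i$. By~\eqref{eq:onedies}, at most $p+x$ goods outside $A_i$ are dead, and $p$ of them are the original picks at those turns. Thus, if $\ell$ has a turn in each of the rounds $r,\dots,r+x$, one of her original picks in these rounds is live. She then takes a good originally allocated by round $r+x$. If she lacks such a turn, the sequence ends by round $r+x$, and the same conclusion is trivial. Hence the $r$th listed good, which is $a_{r+x+1}$, is available at the $r$th turn of $i$.
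\end{proof}

For $\lambda>0$, let $\gamma(\lambda)\le k$ be the number of goods of $G$ worth more than $\lambda$. If agent $i$ best responds, then
\begin{equation}\label{eq:cheap}
w_t>0.49\lambda\quad\text{for all but at most $75$ indices }t\le\gamma(\lambda).
\end{equation}
Otherwise, at least $51$ violating indices are at most $\theta=\gamma(\lambda)-25$. The last $25$ goods of $G$ worth more than $\lambda$ are allocated after round $\theta$. Since $51\cdot0.49<25$, this contradicts Lemma~\ref{lem:exchange}.

\paragraph{Two coupled deviations.}
Let $\varepsilon=2\cdot10^{-9}$ and $q_\pm=\rho\pm\varepsilon$, and let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$. We define two focused deviations, called runs $+$ and $-$, and mark their quantities with superscripts. In either run, an index $t$ is \emph{regular} if $a_t$ is live just before the $t$th turn of $i$ and
\[
0<0.6\mu_t\le w_t\le0.64\mu_t.
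\]
At a regular index of run $\pm$, agent $i$ switches if $U_t\le q_\pm$ and keeps otherwise. At an irregular index she follows the $\rho$-rule. Both $\mu_t$ and the regularity of $t$ are determined by $U_1,\dots,U_{t-1}$.

Put $\eta_t=v(y_t)$, or $\eta_t=0$ if $y_t$ does not exist. The \emph{defect} of a run is
\[
\Delta^\pm=\sum_{t=1}^k(\mu_t^\pm-\eta_t^\pm)+\sum_{t\text{ irregular in }\pm}\mu_t^\pm .
\]
Let $\Delta=\Delta^++\Delta^-$ and $V=v(X)$. We will show that the defect yields value beyond $\rho^2V$, and that it cannot be too small.

First we compare the speeds of the two runs. For $\lambda>0$, let $T^\pm(\lambda)$ be the number of indices with $\mu_t^\pm>\lambda$. Let $e^\pm(\lambda)$ count the indices $t\le T^\pm(\lambda)$ that are irregular in that run or satisfy $\eta_t^\pm\le\lambda$. Then $e=e^++e^-$ satisfies $\int_0^\infty e(\lambda)\,d\lambda\le\Delta$. If $t\le T^\pm(\lambda)$ is not counted by $e^\pm(\lambda)$, the number of goods of $X_t^\pm$ worth more than $\lambda$ is exactly
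\[
c_t^\pm(\lambda)=1+\one[w_t>\lambda]+\one[U_t\le q_\pm]\in\{1,2,3\}.
\]
Consequently, the number $\nu(\lambda)$ of goods of $X$ worth more than $\lambda$ satisfies
\begin{equation}\label{eq:levelcount}
\Big|\nu(\lambda)-\sum_{t\le T^\pm(\lambda)}c_t^\pm(\lambda)\Big|\le3e^\pm(\lambda).
\end{equation}
Let $B(\lambda)=\sum_{t\le T^+(\lambda)}\one[q_-<U_t\le q_+]$. Omitting the argument $\lambda$, we see from~\eqref{eq:levelcount} that $\sum_{t\le T^-}c_t^--\sum_{t\le T^+}c_t^-$ differs from $B$ by at most $3e$. Therefore
\begin{equation}\label{eq:speed}
|T^--T^+|\le B+3e
\qquad\text{and}\qquad
(T^--T^+)_+\ge B/3-e.
\end{equation}

\begin{proposition}\label{prop:gain}
The two runs satisfy
\[
\E\big[v(D_i^+)+v(D_i^-)\big]\ge2\rho^2V+\Big(\frac1{200}-4\varepsilon\Big)\E\Delta-4\varepsilon^2V.
\]
\end{proposition}

\begin{proof}
In either run, $v(D_i)-\rho^2V=\sum_t\big(v(d_t)-\rho^2v(X_t)\big)$. Terms with $\mu_t=0$ are nonnegative. Every other term equals $\rho^2(\mu_t-\eta_t)+\sigma_t$, where
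\[
\sigma_t=\begin{cases}
\rho\,(w_t-\rho\mu_t),&\text{if she keeps},\\
\rho^2\big(\rho\mu_t-w_t\one[a_t\text{ is live}]\big),&\text{if she switches}.
\end{cases}
\]
At an irregular index, $\sigma_t\ge\mu_t/200$. At a regular index of run $\pm$, the expectation of $\sigma_t$ given $U_1,\dots,U_{t-1}$ is $\pm\varepsilon(\rho\mu_t-w_t)$. Let $\Lambda^\pm$ be the sum of $\rho\mu_t^\pm-w_t$ over the regular indices of run $\pm$. Then
\begin{equation}\label{eq:gain}
\E\big[v(D_i^+)+v(D_i^-)\big]\ge2\rho^2V+\frac{\E\Delta}{200}-\varepsilon\,\E|\Lambda^+-\Lambda^-|.
\end{equation}

An index that is regular in both runs contributes at most $|\mu_t^+-\mu_t^-|$ to $|\Lambda^+-\Lambda^-|$. An index that is regular in just one run contributes at most its level in that run. This level is at most $|\mu_t^+-\mu_t^-|$ plus its level in the other run, and the latter is a term of $\Delta$. As the levels are nonincreasing, \eqref{eq:speed} gives
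\[
|\Lambda^+-\Lambda^-|\le\Delta+\sum_t|\mu_t^+-\mu_t^-|
=\Delta+\int_0^\infty|T^+-T^-|\,d\lambda\le4\Delta+\int_0^\infty B\,d\lambda.
\]
Whenever $\mu_t>0$, the pick $d_t$ is a good of $X$ worth at least $0.6\mu_t$, so $\sum_t\mu_t\le2V$. Hence $\E\int_0^\infty B\,d\lambda=2\varepsilon\,\E\sum_t\mu_t^+\le4\varepsilon V$. Substituting in~\eqref{eq:gain} completes the proof.
\end{proof}

\begin{proposition}\label{prop:defect}
If agent $i$ best responds and $v(A_i)\le0.62\,v(G)$, then $\E\Delta\ge4\cdot10^{-6}\,\varepsilon V$.
\end{proposition}

\begin{proof}
We bound three quantities in terms of the defect, and then combine the bounds.\medskip

\noindent\emph{The most valuable good:}
Let $h=\max_{g\in X}v(g)$ and fix $\lambda\in(0,h)$, so that $\nu(\lambda)\ge1$. Extend the sequence $c_t^+(\lambda)$ by setting $w_t=0$ for $t>k$. Its terms are independent, and each takes one of two consecutive positive integer values, the larger with probability $q_+$. Consider the first step at which its partial sum can reach or exceed $\nu(\lambda)$. Either the larger value overshoots $\nu(\lambda)$, or the smaller value leads to $\nu(\lambda)-1$ and the larger value at the next step overshoots. So, with probability at least $q_+(1-q_+)\ge1/5$, no partial sum equals $\nu(\lambda)$. In that event $e^+(\lambda)\ge1$ by~\eqref{eq:levelcount}. Integrating over $\lambda$ gives
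\begin{equation}\label{eq:max}
h\le5\,\E\Delta.
\end{equation}

\noindent\emph{Indices with very different levels:}
Let $I=\{t:\mu_t^+<0.8\mu_t^-\}$. No index of $I$ is regular in both runs, since that would give $0.6\mu_t^-\le0.64\mu_t^+$. Thus $\sum_{t\in I}\mu_t^+\le\Delta$. We claim that also
\begin{equation}\label{eq:different}
\sum_{t\in I}\mu_t^-\le13\Delta.
\end{equation}
The indices that are irregular in run $-$ contribute at most $\Delta$. Let $t\in I$ be regular in run $-$, and choose $s\le t$ with $a_t\in X_s^+$. The goods $a_t$ for which $s\in I$ have total value at most $3\sum_{s\in I}\mu_s^+\le3\Delta$. If $s\notin I$, then $s<t$ and
\[
\mu_s^+\ge0.8\mu_s^-\ge0.8\mu_t^-\ge1.25w_t>0.
\]
So $a_t$ is neither $a_s$ nor a good of value $\mu_s^+$. Hence $a_t=y_s^+$, and $w_t\le4(\mu_s^+-\eta_s^+)$. These goods have total value at most $4\Delta$. As $\mu_t^-\le w_t/0.6$, the sum in~\eqref{eq:different} is at most $\Delta+7\Delta/0.6\le13\Delta$.\medskip

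\noindent\emph{The lag between the runs:}
Fix $\lambda\in(0,h)$, and abbreviate $\gamma=\gamma(\lambda)$ and $T^\pm=T^\pm(0.75\lambda)$. Let $b(\lambda)$ be the number of indices $t\in I$ with $\mu_t^->0.75\lambda$. Consider an index with $T^+<t\le\min\{T^-,\gamma\}$, so that $\mu_t^+\le0.75\lambda<\mu_t^-$. If $\mu_t^+\le0.6\lambda$, it is counted by $b(\lambda)$. Otherwise, unless it is an exception to~\eqref{eq:cheap}, we have $w_t>0.49\lambda>0.64\mu_t^+$, and it is counted by $e^+(0.6\lambda)$. Thus
\begin{equation}\label{eq:lag}
\min\big\{(T^--T^+)_+,(\gamma-T^+)_+\big\}\le b(\lambda)+e(0.6\lambda)+75.
\end{equation}

We next bound the left-hand side from below. Each $X_t^+$ contains at most two goods of $G$, so $T^+\ge\lceil\gamma/2\rceil$. Hence
\[
B(0.75\lambda)\ge B_0:=\sum_{t\le\lceil\gamma/2\rceil}\one[q_-<U_t\le q_+].
\]
Put $\zeta=(\varepsilon\gamma/2-B_0)_+$. If $\gamma\ge1$, then $B_0$ has mean $\bar B\ge\varepsilon\gamma$ and variance at most $\bar B$, and
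$\zeta\le(\bar B/2-B_0)_+\le(\bar B-B_0)^2/(2\bar B)$.
So $\E\zeta\le1/2$, which also holds if $\gamma=0$. By~\eqref{eq:speed}, we have $(T^--T^+)_+\ge\varepsilon\gamma/6-\zeta/3-e(0.75\lambda)$. Combined with~\eqref{eq:lag}, this gives
\[
\frac\varepsilon6\,(\gamma-T^+)\le b(\lambda)+e(0.6\lambda)+e(0.75\lambda)+\zeta/3+75.
\]
We integrate over $\lambda\in(0,h)$ and take expectations. By~\eqref{eq:max} and~\eqref{eq:different},
\begin{equation}\label{eq:integrated}
\frac\varepsilon6\Big(v(G)-\frac43\,\E\sum_t\mu_t^+\Big)
\le\Big(\frac{52}3+\frac53+\frac43\Big)\E\Delta+76h\le401\,\E\Delta.
\end{equation}

\noindent\emph{Conclusion:}
At a regular index of run $+$, we have
\[
v(X_t^+)\ge\big(1.6+\one[U_t\le q_+]\big)\mu_t^+-(\mu_t^+-\eta_t^+).
\]
At an irregular index, the same holds with $3\mu_t^+$ in place of $\mu_t^+-\eta_t^+$. Summing and taking expectations gives $V\ge2.2\,\E\sum_t\mu_t^+-3\,\E\Delta$. Since $v(G)\ge V/1.62$, the expression in parentheses on the left of~\eqref{eq:integrated} is at least $V/100-2\,\E\Delta$. Therefore $\varepsilon V/600\le402\,\E\Delta$, which implies the claim.
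\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
We may assume that $v(A_i)\le0.62\,v(G)$. Every realization of either run is a deviation available to agent $i$, so $v(A_i)\ge v(D_i^\pm)$. Propositions~\ref{prop:gain} and~\ref{prop:defect} give
\[
2v(A_i)\ge2\rho^2V+\big(0.004\cdot4\cdot10^{-6}-4\varepsilon\big)\varepsilon V
=2\rho^2V+1.6\cdot10^{-17}V.
\]
Substituting $V=v(A_i)+v(G)$, we get $\rho\,v(A_i)\ge(\rho^2+8\cdot10^{-18})\,v(G)$. Hence $v(A_i)\ge(\rho+10^{-17})\,v(G)$.
\end{proof}

\section{An upper bound of \texorpdfstring{$(3+\sqrt2)/7$}{(3+sqrt 2)/7} for Round-Robin}\label{sec:upper}

Our construction builds on that of~\cite[Theorem~2]{AABFLR26}. From it we take the auxiliary agents, who impose deadlines on the goods of the envious agent, and an envied agent who turns to those goods once her own are gone. We add two features. The values decrease linearly, so that each further good taken from the envied agent brings a smaller gain. Also, the two agents share the end of the envied agent's list, so that pushing her ahead costs the envious agent valuable goods of her own.

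\begin{theorem}\label{thm:upper}
For every $\alpha>(3+\sqrt2)/7$, some additive instance has a pure Nash equilibrium of Round-Robin whose allocation is not $\alpha$-EF1.
\end{theorem}

The construction has integer parameters $1\le k\le K$ and $x_0\ge0$, with $k+2x_0-1\le K$. Agent~1 is the envious agent, agent~2 is the envied agent, and agents $3,\dots,k+2$ are auxiliary. The goods form the disjoint sets
\[
H=\{h_1,\dots,h_k\},\qquad L=\{g_1,\dots,g_K\},\qquad Z_t=\{z_{t,1},\dots,z_{t,K}\}\quad(0\le t\le k).
\]
The reports begin as follows and are completed arbitrarily:
\[
\begin{aligned}
\widehat\succ_1&:\quad h_1\succ\cdots\succ h_k\succ g_{k+1}\succ g_{k+3}\succ\cdots\succ g_{k+2x_0-1}\succ z_{0,1}\succ\cdots\succ z_{0,K},\\
\widehat\succ_2&:\quad g_1\succ\cdots\succ g_K\succ h_1\succ\cdots\succ h_k,\\
\widehat\succ_{t+2}&:\quad z_{t,1}\succ\cdots\succ z_{t,t-1}\succ h_t\succ z_{t,t}\succ\cdots\succ z_{t,K}\qquad(1\le t\le k).
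\end{aligned}
\]
Agent~1 values only goods of $H\cup L$. The other agents value each good at $1$. Since bundle sizes do not depend on the reports, they always best respond.

In round $r\le k$, agent~1 takes $h_r$, agent~2 takes $g_r$, and agent $t+2$ takes $z_{t,r}$. Agents~1 and~2 then alternate along $L$ until agent~1 has $x_0$ of its goods. Agent~2 takes the rest of $L$ by round $K$, while the others are still picking from their sets $Z_t$. Thus agent~1 receives $H\cup\{g_{k+1},g_{k+3},\dots,g_{k+2x_0-1}\}$, and agent~2 receives the rest of $L$.

The next lemma bounds all deviations of agent~1. We write $\binom z2=z(z-1)/2$, which is nonnegative for every integer $z$.

\begin{lemma}\label{lem:deviation}
Let $D$ result from any report of agent~1. Put $x=|D_1\cap L|$, $p=|D_1\cap(H\cup L)|$, and $y=(p+x-K-1)_+$.
\begin{enumerate}
\item[(a)] If $y\ge1$, then $p+y\le k+1$.
\item[(b)] If $v_1(g_u)=P-u$ and $v_1(h_t)=Q-t$, where $P\ge K$ and $Q\ge k$, then
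\[
v_1(D_1)\le F(x,p)-\binom y2,\quad\text{where}\quad
F(x,p)=(P-Q)x-\binom x2+Qp-\binom{p+1}2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Agent $t+2$ ranks $h_t$ in position $t$, so $h_t$ is gone by the end of round $t$. Hence, if agent~1 takes $h_t$ in round $r$, then $t\ge r$. If she takes $g_u$ in round $r$, then the $r-1$ earlier picks of agent~2 are goods of $L$ with smaller indices. So
\begin{equation}\label{eq:indexL}
u\ge r+\big|\{u'<u:g_{u'}\in D_1\}\big|.
\end{equation}

Let $r_0=K-x$. Agent~2 receives at most $r_0$ goods of $L$, so none is available at her turn in round $r_0+1$. Call a good of $D_1\cap(H\cup L)$ \emph{late} if it is taken after round $r_0+1$. Late goods belong to $H$ and have indices above $r_0$. Their number $y'$ is at least $(p-r_0-1)_+=y$. If a late good $h_t$ is taken in round $r$, then the picks of agent~2 in rounds $r_0+1,\dots,r-1$ are goods of $H$ with indices strictly between $r_0$ and $t$. So
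\begin{equation}\label{eq:indexH}
t\ge r+\big|\{t'<t:h_{t'}\text{ is late}\}\big|.
\end{equation}

If $y\ge1$, the last late good is taken in a round $r\ge p$. The $r-1-r_0$ picks of agent~2 just described and the $y'$ late goods are distinct members of $\{h_{r_0+1},\dots,h_k\}$. Thus $r-1+y'\le k$, which proves (a).

The $p$ goods of $D_1\cap(H\cup L)$ are taken in distinct rounds. By~\eqref{eq:indexL}, \eqref{eq:indexH}, and the deadlines, their indices sum to at least $\binom{p+1}2+\binom x2+\binom y2$. Subtracting this from $Px+Q(p-x)$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For an integer $b\ge2$, let
\[
c=4b-1+2\sqrt{3b(b-1)},\qquad k=\lceil c/\sqrt2\,\rceil,\qquad K=k+2b+1,\qquad x_0=b+1.
\]
Use the values of Lemma~\ref{lem:deviation}(b) with $P=k+2c$ and $Q=k+c$. Put $p_0=k+b+1$, so that $p_0+x_0=K+1$. The indices of the goods of $A_1\cap(H\cup L)$ sum to $\binom{p_0+1}2+\binom{x_0}2$, and hence $v_1(A_1)=F(x_0,p_0)$.

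We first verify that agent~1 best responds. Given a deviation, write $x=x_0+\xi$ and $p=p_0-\pi$, so that $y=(\xi-\pi)_+$. Expanding $F$ gives
\[
v_1(D_1)-v_1(A_1)\le(c-b-1)(\xi-\pi)-\binom\xi2-\binom\pi2-\binom y2.
\]
As $c\ge b+1$, this is nonpositive if $\xi\le\pi$. Otherwise $y=\xi-\pi\ge1$, and Lemma~\ref{lem:deviation}(a) gives $\pi\ge b+y$ and $\xi\ge b+2y$. The gain is then at most
\begin{align*}
(c-b-1)y-\binom{b+2y}2-\binom{b+y}2-\binom y2
&=(c-4b+1)y-3y^2-b(b-1)\\
&=-\big(\sqrt3\,y-\sqrt{b(b-1)}\big)^2\le0.
\end{align*}
So the profile is a pure Nash equilibrium.

It remains to evaluate the envy. We have
\[
v_1(A_1)=kc+\binom k2+(b+1)(2c-b-1),\qquad
v_1(A_2)=2kc+\binom k2+b(2c-b-1),
\]
and each good is worth $O(c)$. As $b\to\infty$, we have $k/c\to1/\sqrt2$ and $b/c\to1-\sqrt3/2$, so both $\binom k2/c^2$ and $b(2c-b)/c^2$ tend to $1/4$. Therefore, uniformly in $g\in A_2$,
\[
\frac{v_1(A_1)}{v_1(A_2\setminus\{g\})}\longrightarrow
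\frac{1/\sqrt2+1/2}{\sqrt2+1/2}=\frac{3+\sqrt2}7.\qedhere
\]
\end{proof}

\paragraph{Approximate equilibria.}
The same construction matches Theorem~\ref{thm:guarantees} for all $\beta$ up to
\[
\beta_1=\frac{1+\rho^2/2}{1+\rho^2}=\frac{15+\sqrt5}{20}.
\]

\begin{theorem}\label{thm:tight}
For every $\beta\in(0,\beta_1]$, we have $\aRB(\beta)=\aRR(\beta)=f(\beta)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:guarantees}, only $\aRR(\beta)\le f(\beta)$ needs proof. Let $W$ be the largest value that agent~1 can obtain against the other reports. We give a sequence of instances in which, after rescaling $v_1$, each good is worth $o(1)$ to her and, for some $a>0$,
\[
v_1(A_1)\to a,\qquad v_1(A_2)\to a/f(\beta),\qquad W\le a/\beta+o(1).
\]
This suffices. Indeed, raise $v_1(h_1)$ by $\delta=(\beta W-v_1(A_1))_+/(1-\beta)=o(1)$. This increases $v_1(A_1)$ by $\delta$ and $W$ by at most $\delta$, so the profile becomes a $\beta$-approximate equilibrium with the same limiting EF1 factor. In all cases below, $k\to\infty$.

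For $\beta\le1/2$, take $K=2k$ and $x_0=0$. Agent~1 values each good of $L$ at $1$ and each good of $H$ at $\beta$, so $v_1(A_1)=\beta k$ and $v_1(A_2)=2k$. Every deviation has $y=0$, since otherwise Lemma~\ref{lem:deviation}(a) gives $p+x\le2p\le K$, a contradiction. Its value is thus at most $(p+x)/2\le k+1/2$, as required.

For $\beta\ge1/2$, let $s\in(0,1]$ and $K=k+\lfloor sk\rfloor$, and use the values of Lemma~\ref{lem:deviation}(b) with $P=K$ and $Q=k$. Then
\[
F(x,p)=\sum_{u=0}^{x-1}(K-k-u)+\sum_{t=1}^p(k-t)\le\binom{K-k+1}2+\binom k2.
\]
In units of $k^2/2$, we get $W\le1+s^2+o(1)$, $v_1(H)\to1$, and $v_1(L)\to(1+s)^2$.

If $\beta\le\beta_0$, choose $s=\sqrt{1/\beta-1}$ and $x_0=0$. The required limits hold with $a=1$.

If $\beta_0\le\beta\le\beta_1$, choose $s=\rho$ and $x_0=\lfloor\sigma k/2\rfloor$, where $\sigma\in[0,\rho]$. Then
\[
v_1(A_1)\to a=1+\frac{\rho^2-(\rho-\sigma)^2}2.
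\]
As $\sigma$ varies, $a$ ranges over $[1,1+\rho^2/2]$, so we can arrange that $a=\beta(1+\rho^2)$. Since $v_1(H\cup L)\to1+\varphi^2=\varphi^2(1+\rho^2)$, we obtain $v_1(A_2)\to(\varphi^2-\beta)(1+\rho^2)=a/f(\beta)$.
\end{proof}

\section{Discussion and open problems}

For exact equilibria, we have shown that
\[
0.6180<\frac{\sqrt5-1}2<\aRB(1)\le\aRR(1)\le\frac{3+\sqrt2}7<0.6307.
\]
The exact values remain open, as do those of $\aRB(\beta)$ and $\aRR(\beta)$ for $\beta_1<\beta<1$. The tight examples for $1/2<\beta\le\beta_1$ let the values of the envious agent's goods decrease to zero while valuable goods of the envied agent remain. Lemma~\ref{lem:exchange} forbids this at an exact equilibrium. Using that lemma more efficiently is a natural route to a better lower bound. We do not claim that the upper bound is optimal.

The authors of~\cite{AABFLR26} also ask whether changing the order between rounds affects the sharp factor. By Theorem~\ref{thm:tight}, it does not for $\beta\le\beta_1$, and for exact equilibria the effect is smaller than $0.013$. It would be interesting to prove $\aRB(1)=\aRR(1)$ directly.

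Finally, our examples use a growing number of auxiliary agents, while our guarantees do not depend on $n$. The sharp factor for each fixed $n\ge3$ is unknown.

\end{document}
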